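\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Hk}{\mathcal H_k}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Mahler measures of polynomials with few terms]
{Mahler measures of polynomials with few terms:\\
short proofs from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrowolski and Smyth proved that a Laurent polynomial of height $h$ with
at most $k$ terms has Mahler measure at least $h/2^{k-2}$. They deduced
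that, for integer coefficients, the logarithmic measures of these
polynomials form a closed set in which $0$ is isolated. We obtain both
theorems, directly in any number of variables, from one estimate for a
logarithmic derivative, proved by comparing real parts. The last section
recovers the sharp constants of Akhtari and Vaaler in the same way.
\end{abstract}

\maketitle

\section{Statement of results}

Let $F$ be a nonzero complex Laurent polynomial in
$\bz=(z_1,\dots,z_\ell)$. Write $\T$ for the unit circle, and $\int$ for the
mean value over the torus $\T^\ell$. The \emph{logarithmic Mahler measure}
and the \emph{Mahler measure} of $F$ are
\[
m(F)=\int\log|F|\qquad\text{and}\qquad M(F)=\exp m(F).
\]
These go back to Lehmer \cite{Le} for one variable, and to Mahler \cite{M62}
for several. The \emph{terms} of $F$ are its monomials with nonzero
coefficient, and its \emph{height} $h(F)$ is the largest modulus of a
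coefficient.

We reprove the two main results of Dobrowolski and Smyth \cite{DS}. The
first is stated here so as to include its extension to several variables.

\begin{Thm}[{\cite[Theorem 1 and Corollary 2]{DS}}]\label{T-1}
Let $k\ge2$. Every nonzero complex Laurent polynomial $F$ with at most $k$
terms, in any number of variables, satisfies
\[
M(F)\ge\frac{h(F)}{2^{k-2}}.
\]
\end{Thm}

Akhtari and Vaaler \cite{AV} later replaced $2^{k-2}$ by a binomial
coefficient, which is best possible. We return to this in
Section~\ref{S-sharp}.

\begin{Cor}[{\cite[Corollary 1]{DS}}]\label{C-1}
For each $k$, only finitely many lists of coefficients occur among the
integer Laurent polynomials $F$ with at most $k$ terms and $M(F)=1$.
\end{Cor}

The proofs in \cite{DS} and \cite{AV} have three stages. They quote the
inequality $M(f')\le(\deg f)M(f)$ of de Bruijn and Springer \cite{BS} and
Mahler \cite{M61}. They apply it to a one-variable polynomial and its
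reciprocal, in an induction on the number of terms. They then reach several
variables by specialisation and a limit theorem of Boyd \cite{B1} or
Lawton \cite{La}.

We keep their induction, in the additive form of \cite{AV}. It is already
very short, the substance of the one-variable theorem being in the quoted
inequality. Our savings are in the other two stages. The derivative
inequality is replaced by a direct computation, Lemma~\ref{L-1}, which
treats the polynomial and its reciprocal together. The passage to the limit
disappears, because the induction can be run on $F$ itself.

The larger gain is that the same computation also yields the second theorem.
Let $\Hk$ consist of all nonzero integer Laurent polynomials with at most
$k$ terms, with no restriction on the number of variables.

\begin{Thm}[{\cite[Theorem 2]{DS}}]\label{T-2}
For each $k\ge1$, the values $m(F)$ with $F\in\Hk$ form a closed subset of
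$[0,\infty)$ having $0$ as an isolated point.
\end{Thm}

Boyd \cite{B2} conjectured that the set is still closed when the bound on
the number of terms is dropped. In \cite{DS}, Theorem~\ref{T-2} is reduced
to two theorems of Smyth \cite{S2}. These rest in turn on Lawton's limit
theorem \cite{La}, an induction on the number of variables, and the
classification \cite{B1,S1} of the integer polynomials with $m(F)=0$. Our
proof uses none of these. Like the proof in \cite{DS}, it gives no value for
the gap above $0$; explicit gaps were found by arithmetic methods in
\cite{DLS,D}.

The analytic results that we assume are Jensen's formula, Fubini's theorem
and, for Theorem~\ref{T-2} only, the Weierstrass approximation theorem.

\section{Proof of Theorem \ref{T-1} and Corollary \ref{C-1}}\label{S-pf1}

Jensen's formula says that $m(z-\alpha)=\log^+|\alpha|$, where
$\log^+x=\log\max\{1,x\}$. Applied to $z_1,\dots,z_\ell$ in turn, it gives
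the familiar bound
\begin{equation}\label{E-J}
m(F)\ge\log|c|,\qquad
c\text{ the lexicographically leading coefficient of }F.
\end{equation}
In particular $\log|F|$ is integrable, and $F\ne0$ almost everywhere on the
torus.

Suppose that $F$ has at least two terms. Let $z$ be the first variable whose
exponent is not the same in all of them, and write $F=\sum_{j=p}^qC_jz^j$,
where $p<q$, the $C_j$ are Laurent polynomials in the other variables, and
$C_pC_q\ne0$. Put
\[
F_+=\sum_{j=p}^q\frac{j-p}{q-p}\,C_jz^j,\qquad
F_-=\sum_{j=p}^q\frac{q-j}{q-p}\,C_jz^j.
\]
Then $F=F_++F_-$, and each of $F_\pm$ is nonzero and has fewer terms
than $F$.

\begin{Lem}\label{L-1}
For either sign and every $s\ge0$,
\[
\int\log\max\{s,|F_\pm/F|\}\le\log(s+1).
\]
In particular, taking $s=0$, we have $M(F_\pm)\le M(F)$.
\end{Lem}

\begin{proof}
By Fubini's theorem we may fix the other variables on $\T$, with $C_q\ne0$,
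and integrate over $z$ alone. Then $f=z^{-p}F$ is a polynomial of degree
$n=q-p$, with zeros $\alpha_1,\dots,\alpha_n$ say, and $F_+/F=zf'/(nf)$.
Hence
\[
\frac{F_\pm}{F}=\frac{1\pm S}{2},\qquad\text{where }\
S(z)=\frac1n\sum_{i=1}^n\frac{z+\alpha_i}{z-\alpha_i}.
\]
Form $U$ from $S$ by replacing each $\alpha_i$ of modulus greater than $1$
by $1/\overline{\alpha_i}$. Since
\[
\Re\frac{z+\alpha}{z-\alpha}=\frac{|z|^2-|\alpha|^2}{|z-\alpha|^2},
\]
every summand of $U$ has nonnegative real part for $|z|\ge1$, away from its
pole. On $\T$ the replacement changes a summand $w$ into $-\overline w$. So,
at all but finitely many points of $\T$, we have $\Im S=\Im U$ and
$|\Re S|\le\Re U$, and therefore
\[
\max\left\{s,\left|\frac{1\pm S}{2}\right|\right\}
\le\left|s+\frac{1+U}{2}\right|.
\]
The rational function $s+(1+U)/2$ is finite with positive real part for
$|z|>1$, and tends to $s+1$ at infinity. It is thus $s+1$ times a quotient
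of monic polynomials whose zeros all lie in $|z|\le1$. By Jensen's formula
the logarithm of its modulus has mean $\log(s+1)$ on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
A monomial has $h(F)=M(F)$. If $F$ has two terms, these are $F_+$ and $F_-$,
so $h(F)=\max M(F_\pm)\le M(F)$. This settles $k=2$. For $k\ge3$ and $F$ not
a monomial, induction and Lemma~\ref{L-1} give
\[
h(F)\le h(F_+)+h(F_-)\le2^{k-3}\bigl(M(F_+)+M(F_-)\bigr)\le2^{k-2}M(F).
\qedhere
\]
\end{proof}

For Corollary~\ref{C-1} we may take $k\ge2$, and then all the coefficients
are integers of modulus at most $2^{k-2}$.

Reflecting zeros in the circle is a classical device. For $s=0$ the
pointwise bound in the proof of Lemma~\ref{L-1} is a case of Bernstein's
comparison theorem for derivatives, which is usually derived from the
maximum principle and the Gauss--Lucas theorem \cite[Section 3]{QZ}. Compare
also Boyd's proof \cite{B3} of the derivative inequality. Here the triangle
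inequality for real parts takes the place of the comparison theorem, and the
parameter $s$ comes at no extra cost.

\section{Proof of Theorem \ref{T-2}}\label{S-pf2}

We now take $s$ large in Lemma~\ref{L-1}. This shows that, when the number
of terms is bounded, the logarithm defining $m(F)$ can be replaced by a
polynomial.

\begin{Prop}\label{P-1}
Given $k\ge1$, $B\ge1$ and $\eta>0$, there is a polynomial $Q\in\R[t]$ such
that
\[
\left|m(F)-\int Q(|F|^2)\right|\le\eta
\]
for every complex Laurent polynomial $F$, in any number of variables, with
at most $k$ terms and $1\le h(F)\le B$.
\end{Prop}

\begin{proof}
One of $F_\pm$ has height at least $h(F)/2$. Repeating this choice, we get a
chain $F=F^{(0)},F^{(1)},\dots,F^{(d)}$ with $d<k$, ending in a monomial of
height at least $2^{-d}$. For $0<\eps\le1$ we then have, almost everywhere
on the torus,
\[
\frac{\eps^k}{|F|}\le(2\eps)^d\,\frac{|F^{(d)}|}{|F|}
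=\prod_{i=1}^d\left|\frac{2\eps F^{(i)}}{F^{(i-1)}}\right|.
\]
Take $s=1/(2\eps)$ in Lemma~\ref{L-1} and subtract $\log s$ from both sides.
This shows that $\log^+$ of each factor has mean at most
$\log(1+2\eps)\le2\eps$. As $\log^+(xy)\le\log^+x+\log^+y$, we obtain
\begin{equation}\label{E-trunc}
0\le\int\log\max\{|F|,\eps^k\}-m(F)=\int\log^+\frac{\eps^k}{|F|}\le2k\eps.
\end{equation}
Choose $\eps$ with $2k\eps\le\eta/2$. Since $|F|\le kB$ on the torus, it
remains only to choose $Q$, by the Weierstrass theorem, within $\eta/2$ of
$\log\max\{\sqrt t,\eps^k\}$ on $[0,k^2B^2]$.
\end{proof}

Inequality \eqref{E-trunc} does the work of Lawton's estimate
\cite[Theorem 1]{La} for the set where a polynomial is small; see also
\cite[Appendix A]{DH}. The telescoping product of logarithmic derivatives is
borrowed from Nazarov's proof of the Tur\'an lemma \cite{N}, where the
factors are controlled by a weak-type inequality.

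Next, fix nonzero integers $a_1,\dots,a_r$, and put
$L(\bx)=a_1x_1+\dots+a_rx_r$. For an integer matrix $A$ with distinct columns
$\bu_1,\dots,\bu_r$, and any number of rows, write
\[
L_A(\bz)=a_1\bz^{\bu_1}+\dots+a_r\bz^{\bu_r},\qquad
\ker A=\{\bv\in\Z^r:A\bv=0\}.
\]
For subsets of $\Z^r$, let $\Lambda_n\to\Lambda$ mean that the indicator
functions converge pointwise. Thus on any given finite set, $\Lambda_n$ and
$\Lambda$ agree for all large $n$.

\begin{Lem}\label{L-2}
Let $A,A_1,A_2,\dots$ be such matrices. If $\ker A_n\to\ker A$, then
$m(L_{A_n})\to m(L_A)$. In particular, $m(L_A)$ depends on $A$ only through
$\ker A$.
\end{Lem}

\begin{proof}
Given $\eta>0$, take $Q$ from Proposition~\ref{P-1} with $k=r$ and $B=h(L)$.
On $\T^r$ we can write $Q(|L|^2)$ as a finite sum $\sum c_{\bv}\bx^{\bv}$.
Then
\[
\int Q(|L_A|^2)=\int\sum_{\bv}c_{\bv}\bz^{A\bv}=\sum_{\bv\in\ker A}c_{\bv},
\]
and likewise for $A_n$. For large $n$ the two sums coincide, so that
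$|m(L_{A_n})-m(L_A)|\le2\eta$. The last assertion is the case of a constant
sequence.
\end{proof}

This lemma is a form of the Boyd--Lawton limit theorem, which Lind and
Schmidt \cite{LS} view as continuity on a compact space of subgroups of the
torus. We use the same compactness, on the dual side.

\begin{proof}[Proof of Theorem \ref{T-2}]
The values are nonnegative by \eqref{E-J}, and include $m(1)=0$.

Suppose that $F_n\in\Hk$ and $m(F_n)\to\mu$. By Theorem~\ref{T-1} the heights
$h(F_n)$ are bounded. After passing to a subsequence, we therefore have
$F_n=L_{A_n}$ for one linear form $L$ as above, with $r\le k$, and matrices
$A_n$ with distinct columns. As $\Z^r$ is countable, a diagonal argument
gives a further subsequence along which $\ker A_n$ tends to a set $\Lambda$.

Like each $\ker A_n$, the set $\Lambda$ is a subgroup of $\Z^r$ with
torsion-free quotient. This quotient embeds in $\Z^r$, so $\Lambda=\ker A$
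for some $r\times r$ integer matrix $A$. The columns of $A$ are distinct,
because no $\ker A_n$ contains the difference of two distinct standard basis
vectors. Thus $L_A\in\Hk$, and $\mu=m(L_A)$ by Lemma~\ref{L-2}. So the set is
closed.

If $0$ were not isolated, we could do all this with $\mu=0$ and every
$m(F_n)>0$. Since $\Lambda$ is finitely generated, we can fix $n$ with
$\Lambda\subseteq\ker A_n$. Let $\bu_i$ and $\bu_i'$ be the columns of $A$
and $A_n$, and put
\[
G(\bw,\bz)=\sum_{i=1}^ra_i\bw^{\bu_i}\bz^{\bu_i'},\qquad
\varphi(\bw)=m\bigl(G(\bw,\cdot)\bigr)\quad(\bw\in\T^r).
\]
The exponent matrix of $G$ has kernel $\ker A\cap\ker A_n=\ker A$. Hence, by
Fubini's theorem and Lemma~\ref{L-2},
\[
\int\varphi=m(G)=m(L_A)=0.
\]
For each $\bw$, the polynomial $G(\bw,\cdot)$ has exactly $r$ terms, with
coefficients of moduli $|a_i|\ge1$. So $\varphi\ge0$ by \eqref{E-J}. Also
$\varphi$ is continuous, being by Proposition~\ref{P-1} a uniform limit of
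continuous functions. Therefore $\varphi$ vanishes identically. But
$\varphi(1,\dots,1)=m(F_n)>0$, a contradiction.
\end{proof}

\section{The sharp bound for each coefficient}\label{S-sharp}

If we record which terms are lost in passing from $F$ to $F_\pm$, the
induction of Section~\ref{S-pf1} gives the inequalities of Akhtari and
Vaaler, again with no limiting argument.

\begin{Prop}[{cf.\ \cite[Theorems 1.1 and 1.2]{AV}}]\label{P-2}
Let $F=\sum_{j=0}^Na_j\bz^{\bu_j}$ be a nonzero complex Laurent polynomial,
with $\bu_0<\dots<\bu_N$ in lexicographic order. Then
\[
|a_j|\le\binom Nj M(F)\qquad(0\le j\le N).
\]
\end{Prop}

Equality holds throughout for $(1+z)^N$.

\begin{proof}
We use induction on $N$, allowing some $a_j$ to vanish. The claim is clear
for a monomial. Otherwise, by our choice of the variable $z$, the
lexicographically least term of $F$ is absent from $F_+$, and the greatest
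is absent from $F_-$. So the exponents of $F_+$ are among
$\bu_1,\dots,\bu_N$, and those of $F_-$ are among $\bu_0,\dots,\bu_{N-1}$.
Reading binomial coefficients as $0$ outside their usual range, we get from
$F=F_++F_-$ and Lemma~\ref{L-1} that
\[
|a_j|\le\binom{N-1}{j-1}M(F_+)+\binom{N-1}{j}M(F_-)\le\binom NjM(F).
\qedhere
\]
\end{proof}

In \cite{AV} the exponents are instead ordered by a real linear form taking
distinct values on them. That case follows. Perturbing and rescaling the
form, we may assume that its coefficients are coprime integers, and so make
up the first row of some $V\in\mathrm{GL}_\ell(\Z)$. Replacing each $\bu_j$
by $V\bu_j$ composes $F$ with an automorphism of the torus. This preserves
$M(F)$ and turns the given order into the lexicographic one.

\end{document}
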